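\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}_2}

\begin{document}

\title{The Rate Loss of Every Single-Letter Characterization:\\
The Doubly-Dirty Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Philosof and Zamir showed that linear codes beat the best known
single-letter region of the doubly-dirty multiple access channel, in
which each transmitter knows one of two interference signals. Could a
better single-letter region give the capacity? We show that none does,
even to within a constant gap or factor. We construct a sequence of
finite memoryless channels whose output is a noisy observation of the
modulo-two sum of two inputs and two independent interferences. Along
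this sequence a linear scheme achieves rates that tend to infinity,
while every single-letter inner bound shrinks to the origin. By a
single-letter bound we mean any optimization over input-side auxiliary
variables in which the channel law enters through a fixed number of
entropies. The auxiliary alphabets may be unbounded and may carry
algebraic structure, and the entropies may be combined in any way. The
result extends to any fixed number of letters. It also extends to
auxiliary variables that depend on the output, provided that the
formula is uniformly continuous in the entropies.
\end{abstract}

\begin{IEEEkeywords}
Single-letter characterization, multiple access channel, distributed
side information, linear strategies, support lemma, superactivation.
\end{IEEEkeywords}

%=====================================================================
\section{Introduction}

Two users send independent messages over a finite memoryless multiple
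access channel (MAC) whose transition law and state law are
\begin{equation}\label{eq:model}
W(y|x_1,x_2,s_1,s_2)\qquad\text{and}\qquad P(s_1)P(s_2).
\end{equation}
User $i$ knows the whole sequence of states $S_i$ in advance, and the
receiver knows neither sequence. We write $C(W)$ for the sum capacity
under vanishing average error probability. We call the channel
\emph{doubly-dirty} if the inputs and states are binary vectors of a
common length, each input lies in a prescribed set, and the output is
a noisy observation of their sum:
\begin{equation}\label{eq:dirty}
T=X_1\oplus X_2\oplus S_1\oplus S_2,\qquad Y\sim W(y|T).
\end{equation}
The noise in \eqref{eq:dirty} need not be additive. Logarithms are to
base two, and $H_b$ denotes binary entropy.

With one user, the capacity is given by the formula of Gel'fand and
Pinsker \cite{GP}. Its two-user extension \cite{Jafar} is the closed
convex hull of the rate pairs satisfying
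\begin{equation}\label{eq:BSL}
\begin{aligned}
R_1&\le I(U_1;Y|U_2)-I(U_1;S_1),\\
R_2&\le I(U_2;Y|U_1)-I(U_2;S_2),\\
R_1+R_2&\le I(U_1,U_2;Y)-I(U_1;S_1)-I(U_2;S_2)
\end{aligned}
\end{equation}
for some $P(u_1,x_1|s_1)P(u_2,x_2|s_2)$. Philosof and Zamir \cite{PZ}
found a binary doubly-dirty MAC on which linear codes achieve capacity
and \eqref{eq:BSL} does not. Their example is a channel coding
counterpart of the modulo-two sum problem of K\"orner and Marton
\cite{KM}. They asked whether the solution of every information
theoretic problem has a single-letter form.

The failure of one region does not answer this question, because the
region can be enlarged. Padakandla and Pradhan \cite{PP} turned the
linear scheme of \cite{PZ} into a new single-letter region, which
contains the entropy of a sum of auxiliary variables. A further
improvement appears in \cite{HSP}. The recent counterexamples to the
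Han--Kobayashi and Marton regions \cite{NXY,HLL} likewise concern
particular formulas.

A statement about all formulas needs a definition, and K\"orner
\cite{Korner} pointed out that there is no agreed one. One approach is
to require computability \cite{CK}. Uncomputability results then
exclude formulas with bounded auxiliary alphabets. See \cite{Agarwal}
for channels with memory, and \cite{Wyd} and its references for
memoryless networks. This approach does not exclude a formula like
\eqref{eq:BSL} whose auxiliary alphabets are unbounded, since such a
formula need not be computable. In fact, sufficiently liberal formulas
of this kind do exist. Li \cite{Li} described the capacity regions of
general networks by first-order statements with many alternating
quantifiers. Salek and Smith \cite{SS} described the capacity region
of the broadcast channel with one channel use, by imposing an exact
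stationarity condition on auxiliary variables that depend on the
outputs. These results leave open whether a formula of the customary
type \eqref{eq:BSL}, with enough auxiliary variables and no
cardinality bounds, could be exact.

We prove that for the doubly-dirty MAC it cannot. We construct
channels $W_3,W_4,\dots$ of the form \eqref{eq:dirty} with
\begin{equation}\label{eq:headline}
C(W_m)\ \ge\ \frac{2^{m^2}}{(m+1)^{5m+6}}\ \longrightarrow\ \infty .
\end{equation}
On the other hand, every general inner bound in which the output
appears in $d$ entropy terms gives $W_m$ a rate sum of at most $2/m$
once $m>d$. The same sequence of channels works for all such bounds.

The proof has two parts. In the channel $W_m$ the receiver
occasionally sees one of $m+1$ functions of $T$, which we call
\emph{views}. We first show that the capacity is large when all views
occur, and nearly zero when any one of them is missing. We then show
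that $d$ entropies cannot certify that more than $d+1$ views occur.

Several ingredients have precedents. The second part applies the
support lemma \cite{AK,CK} to the channel noise, whereas its usual
role is to bound an auxiliary alphabet. Gains from coding across
matched channel states are known for interference channels
\cite{CJ,NGJV}. The way the views activate each other resembles
superactivation of quantum capacity \cite{SY}, and the result of
\cite{Cubitt} that no fixed number of uses suffices to detect positive
coherent information. Our converse uses conditionally independent
copies, as in \cite{ZY}, and a chain-rule averaging step related to
wringing \cite{Ahlswede}.

Section~\ref{sec:channel} defines the channels and bounds their
capacities. Section~\ref{sec:loss} defines single-letter expressions
and proves the rate loss. Section~\ref{sec:output} treats auxiliary
variables that depend on the output. The entropy estimates behind the
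converse are proved in the appendices.

%=====================================================================
\section{The Capacity of a Doubly-Dirty MAC with Many Views}
\label{sec:channel}

The views are built from maps whose translates are nearly independent.

\begin{definition}
A map $\kappa:\ZZ^r\to\ZZ^L$ is \emph{$t$-spread} if, for $N$ uniform
on $\ZZ^r$ and any $s\le t$ distinct points $x_1,\dots,x_s\in\ZZ^r$,
\begin{equation}\label{eq:spread}
H\big(\kappa(x_1\oplus N),\dots,\kappa(x_s\oplus N)\big)\ge sL-1 .
\end{equation}
\end{definition}

Fix an integer $m\ge3$ and set
\begin{equation}\label{eq:param}
L=2^{m^2},\qquad \theta=m^{-4},\qquad
t_\ell=(8L)^\ell,\qquad r_\ell=4Lt_\ell\qquad(1\le\ell\le m).
\end{equation}
Then $\log t_m=m^3+3m$, and
\begin{equation}\label{eq:scales}
L+r_\ell\le t_{\ell+1}\quad(1\le\ell<m),\qquad\qquad
L+\log t_m\le t_1 .
\end{equation}
For each $\ell$ fix a $t_\ell$-spread map
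$\kappa_\ell:\ZZ^{r_\ell}\to\ZZ^L$. Such maps exist by
Lemma~\ref{lem:exist} in Appendix~\ref{app:spread}.

Let $\Gamma=\ZZ^{r_1}\times\dots\times\ZZ^{r_m}$. The inputs and
interferences are the following elements of
$\ZZ^L\times\Gamma\times\Gamma$:
\begin{equation*}
X_1=(a,b,0),\qquad S_1=(0,0,u),\qquad
X_2=(0,0,c),\qquad S_2=(0,v,0).
\end{equation*}
User 1 chooses $a\in\ZZ^L$ and $b\in\Gamma$ freely, and user 2 chooses
$c\in\Gamma$. The vectors $u$ and $v$ are independent and uniform on
$\Gamma$. Thus $T=(a,\,b\oplus v,\,c\oplus u)$. The $m+1$ views of $T$
are
\begin{align}
\varphi_0(T)&=a\oplus\bigoplus_{\ell=1}^m
              \kappa_\ell(b_\ell\oplus v_\ell),\label{eq:view0}\\
\varphi_\ell(T)&=\kappa_\ell(c_\ell\oplus u_\ell),
              \qquad 1\le\ell\le m.\label{eq:viewl}
\end{align}
We also put $\varphi_*(T)=0$, which represents an erasure.

Given a probability vector $w=(w_0,\dots,w_m)$ and $p\in[0,1]$, let
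$W_{w,p}$ be the channel with output
\begin{equation}\label{eq:output}
Y=\big(E,\ \varphi_E(T),\ \Pi\big).
\end{equation}
Here $\Pr(E=e)=\theta w_e$ for $0\le e\le m$, $\Pr(E=*)=1-\theta$, and
$\Pi\sim\mathrm{Bernoulli}(p)$. The variables $E$ and $\Pi$ are
channel noise: they are independent of each other and of the inputs
and states. The bit $\Pi$ has no effect on capacity and will only be
used to adjust the output entropy. The channel $W_m$ of
\eqref{eq:headline} is $W_{w,p}$ with $w$ uniform and $p=0$.

We call a product
$W'=W_{w^1,p_1}\times\dots\times W_{w^k,p_k}$ \emph{incomplete} if
some view occurs in none of its factors, that is, if
$w^1_j=\dots=w^k_j=0$ for some $j\in\{0,\dots,m\}$. The case $k=1$ is
included. Such a product is again a doubly-dirty MAC, and it has the
same alphabets and state law as the $k$-fold product $W_m^k$.

\begin{theorem}\label{thm:capacity}
For every $m\ge3$,
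\begin{equation}\label{eq:direct}
C(W_m)\ge 2^{m^2}(m+1)^{-5m-6},
\end{equation}
whereas every incomplete product $W'$ of $k$ factors satisfies
\begin{equation}\label{eq:converse}
C(W')\le 2k/m .
\end{equation}
\end{theorem}

\begin{IEEEproof}
\textbf{\textit{The direct part:}} Divide time into blocks of $m+1$
letters, numbered $0,\dots,m$. An argument in parentheses denotes the
position in the block. Each block carries one symbol $z\in\ZZ^L$ of
user 1.
\begin{itemize}
\item \textbf{User 1} sends $a(0)=z$ and $b_\ell(0)=u_\ell(\ell)$ for
$1\le\ell\le m$.
\item \textbf{User 2} sends $c_\ell(\ell)=v_\ell(0)$ for
$1\le\ell\le m$.
\item \textbf{The receiver} checks whether $E(s)=s$ for all
$s=0,\dots,m$. If so, it adds the $m+1$ observed views. Otherwise it
declares an erasure.
\end{itemize}
All other input components are zero. Every input is thus a linear
function of the message symbol and of the interference known to its
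sender.

If the check succeeds, the sum formed by the receiver is
\[
\Big[z\oplus\bigoplus_{\ell=1}^m
\kappa_\ell\big(u_\ell(\ell)\oplus v_\ell(0)\big)\Big]
\oplus\bigoplus_{\ell=1}^m
\kappa_\ell\big(v_\ell(0)\oplus u_\ell(\ell)\big)=z .
\]
The blocks therefore form a memoryless erasure channel with $2^L$
inputs and success probability $(\theta/(m+1))^{m+1}$. Coding for this
channel achieves
\[
R_1=\frac{L}{m+1}\Big(\frac{\theta}{m+1}\Big)^{m+1}
\ge 2^{m^2}(m+1)^{-5m-6},
\]
where we used $\theta\ge(m+1)^{-4}$.

\textbf{\textit{The converse part}} \eqref{eq:converse} is proved in
Appendix~\ref{app:converse}.
\end{IEEEproof}

\medskip
A small example shows how views can activate each other. Each of the
binary channels $Y=X_1\oplus S_2$ and $Y'=X_2\oplus S_1$, with uniform
independent states, has capacity zero, because its input is masked by
a state that only the other user knows. Yet $Y\oplus Y'$ is the
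channel of \cite{PZ} without input constraints, whose sum capacity is
one bit.

The spread maps make each of the $m+1$ views necessary. To remove the
$j$th mask in \eqref{eq:view0}, user 2 must tell the receiver
something about $v_j$. It can do so only through a view
$\varphi_\ell$, which is masked in turn by $u_\ell$. For $\ell=j$ the
two masks can be made to cancel. For $\ell\ne j$ they have very
different sizes, by \eqref{eq:scales}, and the converse shows that no
code of any length obtains much from combining them.

%=====================================================================
\section{The Rate Loss of Single-Letter Characterizations}
\label{sec:loss}

In \eqref{eq:BSL} the channel law enters only through the four
entropies
\begin{equation}\label{eq:four}
H(Y),\qquad H(Y|U_1),\qquad H(Y|U_2),\qquad H(Y|U_1,U_2).
\end{equation}
Everything else is determined by the distribution being optimized. Our
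definition retains just this feature.

A \emph{test distribution} $\tau$ is a joint distribution of
$(S_1,S_2,X_1,X_2)$ and of auxiliary variables $A_1,\dots,A_d$ with
arbitrary alphabets. Given a channel $W$, we adjoin $Y$ by passing the
inputs and states through $W$, so that
\begin{equation}\label{eq:markov}
(A_1,\dots,A_d)\ -\ (S_1,S_2,X_1,X_2)\ -\ Y
\end{equation}
is a Markov chain.

\begin{definition}\label{def:sl}
A \emph{single-letter expression of order $d$} is a quantity
\begin{equation}\label{eq:sl}
R(W)=\sup_{\tau}\ \Phi\big(\tau;\,H(Y|A_1),\dots,H(Y|A_d)\big),
\end{equation}
where $\Phi$ is any function with values in $[-\infty,\infty]$. The
function $\Phi$ may depend on the alphabets and on the state law, but
not on the transition law $W$. We call $R$ an \emph{inner bound} if
$R(W)\le C(W)$ for all doubly-dirty MACs, and an \emph{outer bound} if
$R(W)\ge C(W)$ for all of them. The \emph{$k$-letter extension} of $R$
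is $R(W^k)/k$.
\end{definition}

Any constraint on $\tau$ or on the $d$ entropies is imposed by setting
$\Phi=-\infty$ where it fails. This includes Markov chains, equalities
between mutual informations, and relations such as $A_3=A_1+A_2$ in a
finite field. Optimization over additional data, such as the field,
can be absorbed into $\Phi$.

Now take any region written in terms of joint entropies of the states,
the inputs, the output and $q$ auxiliary variables that obey
\eqref{eq:markov}. An entropy without $Y$ is a function of the test
distribution. An entropy with $Y$ has the form $H(A)+H(Y|A)$, where
$A$ is one of $2^{q+4}$ subsets of the other variables. Hence the
largest rate sum in the region is an expression of order at most
$2^{q+4}$, and taking the closed convex hull does not change it. In
particular, Definition~\ref{def:sl} covers \eqref{eq:BSL}, with $d=4$.
It also covers the coset code regions of \cite{PP} over all finite
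fields at once.

\begin{theorem}\label{thm:loss}
Let $R$ be a single-letter expression of order $d$, let $k\ge1$, and
let $m\ge\max\{3,k(d+1)\}$. Then
\begin{equation}\label{eq:transfer}
R(W_m^k)\le\sup\big\{R(W'):\ W'\text{ is an incomplete product of $k$
factors}\big\}.
\end{equation}
In particular, if $R$ is an inner bound, then
\begin{equation}\label{eq:loss}
\frac1k R(W_m^k)\le\frac2m,
\qquad\text{although}\qquad
C(W_m)\ge\frac{2^{m^2}}{(m+1)^{5m+6}} .
\end{equation}
If $R$ is an outer bound, there is a sequence of doubly-dirty MACs
along which $C\to0$ and $R\to\infty$.
\end{theorem}

\begin{IEEEproof}
Fix a test distribution $\tau$ on the alphabets of $W_m^k$. We will
find an incomplete product for which all $d$ entropies in
\eqref{eq:sl} have exactly the same values as for $W_m^k$.

Let $T_s$ be the sum \eqref{eq:dirty} in the $s$th factor. For
$\mathbf e\in\{0,\dots,m,*\}^k$ define $g(\mathbf e)\in\mathbb R^d$ by
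\[
g_i(\mathbf e)=H\big(\varphi_{e_1}(T_1),\dots,\varphi_{e_k}(T_k)
\,\big|\,A_i\big).
\]
These vectors depend only on $\tau$. For the product
$W_{w^1,p_1}\times\dots\times W_{w^k,p_k}$ put
$\bar g(w^1,\dots,w^k)=\Ex\,g(E_1,\dots,E_k)$. Since
$E_1,\dots,E_k$ are independent, $\bar g$ is affine in each $w^s$ when
the other arguments are fixed. The output $Y^k$ of the product
satisfies
\begin{align}
H(Y^k|A_i)
&=H(E^k,\Pi^k)+H(Y^k|A_i,E^k,\Pi^k)\label{eq:split1}\\
&=\sum_{s=1}^k\big[H_b(\theta)+\theta H(w^s)+H_b(p_s)\big]
  +\bar g_i(w^1,\dots,w^k).\label{eq:split2}
\end{align}
Both steps use that $(E^k,\Pi^k)$ is part of the output and is
independent of $A_i$, the inputs and the states.

Carath\'eodory's theorem states that a convex combination of points in
$\mathbb R^d$ is a convex combination of at most $d+1$ of them. Start
with all $w^s$ uniform. For $s=1,\dots,k$ in turn, apply the theorem
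to the $s$th argument of $\bar g$, holding the other arguments at
their current values. This replaces $w^s$ by a probability vector with
at most $d+1$ nonzero entries and leaves $\bar g$ unchanged. At the
end, at most $k(d+1)\le m$ of the $m+1$ views occur. The product is
therefore incomplete.

Next choose each $p_s$ so that
\[
H_b(p_s)=\theta\big[\log(m+1)-H(w^s)\big].
\]
This is possible because the right side lies between $0$ and
$m^{-4}\log(m+1)<1$. The sum over $s$ in \eqref{eq:split2} now has its
original value as well. Thus the resulting channel $W'$ gives $\Phi$
the same arguments as $W_m^k$ does, and this value of $\Phi$ is at
most $R(W')$. Taking the supremum over $\tau$ proves
\eqref{eq:transfer}.

If $R$ is an inner bound, then $R(W')\le C(W')\le2k/m$ by
Theorem~\ref{thm:capacity}, which gives \eqref{eq:loss}. If $R$ is an
outer bound, take $k=1$. For each large $m$, \eqref{eq:transfer} gives
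an incomplete channel $W'$ with $R(W')\ge C(W_m)-1$, and
$C(W')\le2/m$.
\end{IEEEproof}

\medskip
Approximate characterizations fail too. Suppose that
$C/\alpha-\beta\le R\le\alpha C+\beta$ on all doubly-dirty MACs, for
constants $\alpha\ge1$ and $\beta\ge0$. Then \eqref{eq:transfer} gives
$C(W_m)/\alpha-\beta\le2\alpha/m+\beta$ for all large $m$,
contradicting \eqref{eq:direct}.

The channel $W'$ in the proof is chosen after the test distribution.
This is why no bound on the auxiliary alphabets is needed. The
auxiliary variables may describe an optimal code for $W_m$ in full,
but the $d$ entropies they produce are also produced by a nearly
useless channel. A valid inner bound must allow for that channel.

%=====================================================================
\section{Auxiliary Variables That Depend on the Output}
\label{sec:output}

Some rate formulas use variables computed from the output, such as a
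quantized version of $Y$. These violate \eqref{eq:markov}. To include
them, let an \emph{extended test} $\tau$ consist of a distribution of
$(S_1,S_2,X_1,X_2)$ and a conditional distribution
\[
P(a_1,\dots,a_d\,|\,s_1,s_2,x_1,x_2,y)
\]
on arbitrary finite alphabets. An $A_i$ may now contain $Y$, so it is
enough to consider unconditional entropies.

\begin{definition}\label{def:ext}
A \emph{continuous expression of order $d$} is a quantity
\[
R(W)=\sup_{\tau\in\mathcal T}\Phi\big(\tau;\,H(A_1),\dots,H(A_d)\big).
\]
The family $\mathcal T$ of extended tests and the real function $\Phi$
may depend on the alphabets and the state law, but not on the
transition law. We require that
\begin{equation}\label{eq:modulus}
|\Phi(\tau;h)-\Phi(\tau;h')|\le\omega\big(\max_i|h_i-h'_i|\big)
\end{equation}
for all alphabets and all $\tau$, where $\omega$ is one nondecreasing
function with $\omega(\delta)\to0$ as $\delta\to0$.
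\end{definition}

Every fixed formula built from mutual informations by linear
combinations, minima and maxima satisfies \eqref{eq:modulus}.

\begin{theorem}\label{thm:output}
Let $R$ be a continuous expression of order $d$ such that $R\le C$ on
all doubly-dirty MACs. If $k\ge1$ and $m\ge\max\{3,k(d+1)\}$, then
\begin{equation}\label{eq:extloss}
R(W_m^k)\le\frac{2k}{m}+\omega(k\delta_m),\qquad
\delta_m=H_b(m^{-4})+m^{-4}\log(m+1).
\end{equation}
For each fixed $k$ the right side tends to zero as $m\to\infty$.
\end{theorem}

\begin{IEEEproof}
Fix $\tau\in\mathcal T$ and consider products with all $p_s=0$. Given
$E^k=\mathbf e$, the joint law of the inputs, states, output and
auxiliary variables does not depend on $w^1,\dots,w^k$. Hence the
vector with entries $\eta_i=H(A_i|E^k)$ is affine in each $w^s$. As in
the proof of Theorem~\ref{thm:loss}, there is an incomplete product
$W'$ with the same vector $\eta$ as $W_m^k$. For both channels,
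\[
\eta_i\le H(A_i)\le\eta_i+H(E^k)\le\eta_i+k\delta_m .
\]
By \eqref{eq:modulus}, the two values of $\Phi$ differ by at most
$\omega(k\delta_m)$. The value for $W'$ is at most
$R(W')\le C(W')\le2k/m$. Taking the supremum over $\tau$ gives
\eqref{eq:extloss}.
\end{IEEEproof}

\medskip
Suppose the capacity of the doubly-dirty MAC is written as a supremum
in which the channel enters through a fixed number of entropies. By
Theorem~\ref{thm:loss}, the formula must use auxiliary variables that
depend on the output. By Theorem~\ref{thm:output}, it must also fail
to be uniformly continuous in the entropies, as happens when exact
constraints are imposed on them. The broadcast channel formula of
\cite{SS} does impose exact constraints on output-dependent variables.
Any entropic counterpart of it for the doubly-dirty MAC must therefore
depart from the customary form in both of these ways.

%=====================================================================
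\section{Summary}

The rate loss found in \cite{PZ} cannot be removed, for general
channels, by enlarging the single-letter region. No expression in the
sense of Definition~\ref{def:sl} or Definition~\ref{def:ext}, and no
fixed $k$-letter extension of an inner bound of either kind, gives the
capacity of the doubly-dirty MAC \eqref{eq:dirty}. The same follows
for the larger class \eqref{eq:model}. On one sequence of channels all
these inner bounds vanish, while a linear strategy that couples $m+1$
letters achieves unbounded rates.

Our channels have growing alphabets and non-additive receiver noise.
The theorems make no claim about formulas restricted to a fixed
alphabet or to additive noise, and they do not address the Gaussian
conjecture of \cite{PZ}. Bounds that alternate suprema and infima are
also outside their scope.

%=====================================================================
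\appendices

\section{Existence of Spread Maps}\label{app:spread}

\begin{lemma}\label{lem:exist}
For all integers $L\ge2$ and $t\ge1$ there is a $t$-spread map
$\kappa:\ZZ^{4Lt}\to\ZZ^L$.
\end{lemma}

\begin{IEEEproof}
We use McDiarmid's inequality \cite{McD}. If a function of $M$
independent variables changes by at most $t$ when one variable is
changed, then it exceeds its mean by $\epsilon$ or more with
probability at most $\exp(-2\epsilon^2/(Mt^2))$.

Put $q=2^L$ and $M=q^{4t}$. Choose the $M$ values of $\kappa$
independently and uniformly. For distinct $x_1,\dots,x_t$ and
arbitrary $y_1,\dots,y_t$, let $\nu$ be the number of points $z$ with
$\kappa(x_i\oplus z)=y_i$ for all $i$. Then $\Ex\nu=Mq^{-t}$, and
changing one value of $\kappa$ changes $\nu$ by at most $t$. Therefore
\[
\Pr\big(\nu\ge2Mq^{-t}\big)\le\exp\big(-2q^{2t}/t^2\big).
\]
There are at most $(Mq)^t\le q^{5t^2}$ choices of the $x_i$ and $y_i$.
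Since $q\ge4$ and $t^4\le16^{t-1}$,
\[
2q^{2t}\ge8q\cdot16^{t-1}\ge8qt^4>5t^4\ln q .
\]
By the union bound, some $\kappa$ has $\nu<2Mq^{-t}$ for all choices.

For this $\kappa$, extend any $s\le t$ distinct points to $t$ distinct
points and sum over the additional values $y_i$. Each value of
$(\kappa(x_1\oplus N),\dots,\kappa(x_s\oplus N))$ then has probability
at most $2q^{-s}$, which implies \eqref{eq:spread}.
\end{IEEEproof}

%=====================================================================
\section{Proof of the Converse Part of Theorem~\ref{thm:capacity}}
\label{app:converse}

We show in Lemma~\ref{lem:entropy} that, when a view is missing, the
observed views have nearly maximal entropy whatever the encoders do.
Lemmas~\ref{lem:dict} and~\ref{lem:peel} provide the tools. They share
the following setting, in which all random variables are finite.

Let $f_1,\dots,f_n$ be $t$-spread maps into $\ZZ^L$, possibly with
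different domains. Let $N=(N_1,\dots,N_n)$ have independent
components, with $N_i$ uniform on the domain of $f_i$. Let $G$ have
any joint distribution with $N$, and let $F$ be independent of
$(N,G)$. For given functions $x_i=x_i(F)$, put
\[
K_i=f_i(x_i\oplus N_i),\qquad K=(K_1,\dots,K_n).
\]
A \emph{dictionary} is a list of fixed sets
$\mathcal D_1,\dots,\mathcal D_n$, where $\mathcal D_i$ consists of at
most $t-1$ points in the domain of $f_i$. A dictionary defines
\begin{align*}
D_i&=\big(f_i(x\oplus N_i):x\in\mathcal D_i\big),&
D&=(D_1,\dots,D_n),\\
\lambda_i&=\begin{cases}x_i,&x_i\in\mathcal D_i,\\
\text{new},&x_i\notin\mathcal D_i,\end{cases}&
J&=\{i:\lambda_i=\text{new}\}.
\end{align*}
The vector $\lambda$ is a function of $F$, it determines $J$, and
\begin{equation}\label{eq:label}
H(\lambda)\le n\log t .
\end{equation}
The subvector $K_{J^c}$ is a function of $(\lambda,D)$.

\begin{lemma}\label{lem:dict}
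There is a dictionary for which
\begin{equation}\label{eq:dict}
H(K_J|F,G,D)\ge(L-1)\,\Ex|J|-\frac{H(G)}{t}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $F^1,\dots,F^t$ be independent copies of $F$, jointly independent
of $(N,G)$. Compute $K^s$ from $F^s$ and the common vector $N$. By the
chain rule,
\[
\sum_{s=1}^t I\big(K^s;G\,\big|\,F^1,\dots,F^t,K^1,\dots,K^{s-1}\big)
\le H(G).
\]
Some term, say the $s$th, is at most $H(G)/t$. The copies
$F^{s+1},\dots,F^t$ are independent of all other variables in this
term and can be dropped. We can then fix values of
$F^1,\dots,F^{s-1}$ for which the term is still at most $H(G)/t$.
Fixing them does not change the law of $(F^s,N,G)$.

For these values, let
$\mathcal D_i=\{x_i(F^1),\dots,x_i(F^{s-1})\}$. Then
$(K^1,\dots,K^{s-1})$ and $D$ determine each other. Identifying $F^s$
with $F$, we obtain
\begin{equation}\label{eq:smallinfo}
I(K;G|F,D)\le H(G)/t .
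\end{equation}

Now condition on a value of $F$. The set $J$ is then fixed, and the
pairs $(K_i,D_i)$ are independent across $i$. For $i\in J$ the pair
$(K_i,D_i)$ consists of $|\mathcal D_i|+1\le t$ distinct translates of
$f_i$. Its entropy is at least $(|\mathcal D_i|+1)L-1$ by
\eqref{eq:spread}, while that of $D_i$ is at most $|\mathcal D_i|L$.
So $K_i$ has conditional entropy at least $L-1$ given $D_i$. Summing
over $J$ and averaging over $F$ gives
$H(K_J|F,D)\ge(L-1)\Ex|J|$. Together with \eqref{eq:smallinfo} this
proves \eqref{eq:dict}.
\end{IEEEproof}

\medskip
The next lemma concerns further outputs that depend on $N$ only
through $G$.

\begin{lemma}\label{lem:peel}
If $Q$ is a function of $(F,G)$, then
\begin{equation}\label{eq:peel}
H(K,Q)\ge H(Q|N)+n(L-1-\log t)-\frac{H(G)}{t}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
With the dictionary of Lemma~\ref{lem:dict},
\begin{align}
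H(K,Q)&\ge H(K,Q|\lambda)\nonumber\\
&=H(K_{J^c}|\lambda)+H(Q|K_{J^c},\lambda)+H(K_J|Q,K_{J^c},\lambda)
  \nonumber\\
&\ge H(K_{J^c}|\lambda)+H(Q|N,\lambda)+H(K_J|F,G,D)\label{eq:p1}\\
&\ge(L-1)\Ex|J^c|+\big[H(Q|N)-n\log t\big]
   +\Big[(L-1)\Ex|J|-\frac{H(G)}{t}\Big].\label{eq:p2}
\end{align}
Step \eqref{eq:p1} holds because $K_{J^c}$ is a function of
$(N,\lambda)$, and $(Q,K_{J^c},\lambda)$ is a function of $(F,G,D)$.
For the first term of \eqref{eq:p2}, note that $\lambda$ is
independent of $N$. Given $\lambda$, the variables
$K_i=f_i(\lambda_i\oplus N_i)$, $i\in J^c$, are therefore independent,
and each has entropy at least $L-1$. The other two terms come from
\eqref{eq:label} and \eqref{eq:dict}. Since $|J|+|J^c|=n$, the lemma
follows.
\end{IEEEproof}

\medskip
We now return to the channel of Section~\ref{sec:channel}.

\begin{lemma}\label{lem:entropy}
Fix $j\in\{0,\dots,m\}$ and a sequence
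$e_1,\dots,e_n\in\{0,\dots,m,*\}\setminus\{j\}$, of which $n'$ entries
differ from $*$. Let each user's $n$ inputs be arbitrary functions of
that user's $n$ interference symbols. Then
\begin{equation}\label{eq:entropy}
H\big(\varphi_{e_1}(T(1)),\dots,\varphi_{e_n}(T(n))\big)
\ge n'(L-3-\log t_m).
\end{equation}
\end{lemma}

\begin{IEEEproof}
If $j=0$, condition on the interference of user 2, which fixes all of
its inputs. The $n'$ views \eqref{eq:viewl} are then independent, and
each has entropy at least $L-1$. This proves \eqref{eq:entropy} for
$j=0$.

Let $j\ge1$. Split the unerased positions into
\[
I_0=\{i:e_i=0\},\qquad I_-=\{i:1\le e_i<j\},\qquad
I_+=\{i:j<e_i\le m\},
\]
of sizes $n_0$, $n_-$ and $n_+$. Define the mutually independent
vectors
\[
V=\big(v_j(i)\big)_{i\in I_0},\qquad
U_-=\big(u_{e_i}(i)\big)_{i\in I_-},\qquad
U_+=\big(u_{e_i}(i)\big)_{i\in I_+},
\]
and put $U=(U_-,U_+)$. Conditioning does not increase entropy, so it
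suffices to prove \eqref{eq:entropy} for every fixed value of all
other interference components. The inputs of user 1 are then functions
of $U$, and those of user 2 are functions of $V$. The observed views
take the form
\begin{align}
Z_i&=\alpha_i(U)\oplus\kappa_j\big(\beta_i(U)\oplus V_i\big),
   &&i\in I_0,\label{eq:Z}\\
B_i&=\kappa_{e_i}\big(\gamma_i(V)\oplus U_i\big),
   &&i\in I_-\cup I_+.\label{eq:B}
\end{align}
Here $\beta_i=b_j(i)$ and $\gamma_i=c_{e_i}(i)$. The $L$-bit term
$\alpha_i$ collects $a(i)$ and the terms of \eqref{eq:view0} with
$\ell\ne j$. It is a function of $U$ because the components
$v_\ell(i)$, $\ell\ne j$, have been fixed. Write $Z$, $B_-$ and $B_+$
for the three groups of views, and put $L'=L-1-\log t_m$.

\textbf{\textit{The views above $j$:}} We claim that
\begin{equation}\label{eq:step1}
H(Z,B_-,B_+)\ge H(Z,B_-|U_+)+n_+L'-(n_0+n_-).
\end{equation}
This is immediate if $I_+$ is empty. Otherwise apply
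Lemma~\ref{lem:peel} with $t=t_{j+1}$ and
\[
F=V,\quad N=U_+,\quad K=B_+,\quad
G=\big(U_-,(\alpha_i,\beta_i)_{i\in I_0}\big),\quad Q=(Z,B_-).
\]
The maps $\kappa_\ell$ with $\ell>j$ are $t_{j+1}$-spread. The pair
$(N,G)$ is a function of $U$, so it is independent of $F$. By
\eqref{eq:Z} and \eqref{eq:B}, $Q$ is a function of $(F,G)$. Finally,
\eqref{eq:scales} gives
\[
H(G)\le n_-r_j+n_0(L+r_j)\le(n_0+n_-)t_{j+1}.
\]
This proves \eqref{eq:step1}. In the next two steps we fix an
arbitrary value of $U_+$, so that $\alpha_i$ and $\beta_i$ are
functions of $U_-$.

\textbf{\textit{The view $0$:}} Apply Lemma~\ref{lem:dict} on the
index set $I_0$, with $t=t_j$ and
\[
F=U_-,\qquad N=V,\qquad K_i=\kappa_j(\beta_i\oplus V_i),\qquad
G=(\gamma_i)_{i\in I_-}.
\]
The pair $(N,G)$ is a function of $V$, so it is independent of $F$.
Also $H(G)\le n_-t_j$, since $r_\ell\le t_j$ for $\ell<j$. Let $D$,
$\lambda$ and $J\subseteq I_0$ belong to the resulting dictionary, let
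$J^c=I_0\setminus J$, and put $\tilde Z=(\lambda,Z_{J^c})$. Then
\begin{align}
H(Z,B_-)&\ge H(Z_{J^c},B_-|\lambda)+H(Z_J|Z_{J^c},B_-,\lambda)
   \label{eq:s1}\\
&\ge H(\tilde Z,B_-)-n_0\log t_j+H(Z_J|U_-,G,D)\label{eq:s2}\\
&\ge H(\tilde Z,B_-)-n_0\log t_j+(L-1)\Ex|J|-n_- .\label{eq:step2}
\end{align}
In \eqref{eq:s1} we condition on $\lambda$ and use the chain rule. In
\eqref{eq:s2} we use \eqref{eq:label}, and the fact that
$(Z_{J^c},B_-,\lambda)$ is a function of $(U_-,G,D)$. Step
\eqref{eq:step2} is \eqref{eq:dict}, because $Z_J$ and $K_J$ determine
each other given $U_-$.

\textbf{\textit{The views below $j$:}} For $i\in J^c$ we have
$Z_i=\alpha_i\oplus\kappa_j(\lambda_i\oplus V_i)$. Thus $\tilde Z$ is
a function of $V$ and of $(\alpha_i,\lambda_i)_{i\in I_0}$, and the
latter is a function of $U_-$. We may therefore apply
Lemma~\ref{lem:peel} with $t=t_1$ and
\[
F=V,\qquad N=U_-,\qquad K=B_-,\qquad
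G=(\alpha_i,\lambda_i)_{i\in I_0},\qquad Q=\tilde Z .
\]
By \eqref{eq:scales}, $H(G)\le n_0(L+\log t_j)\le n_0t_1$. Hence
\begin{align}
H(\tilde Z,B_-)&\ge H(\tilde Z|U_-)+n_-L'-n_0\nonumber\\
&\ge(L-1)\Ex|J^c|+n_-L'-n_0 .\label{eq:step3}
\end{align}
The first inequality is trivial if $I_-$ is empty. For the second,
given $U_-$ the variables $Z_i$, $i\in J^c$, are independent, and each
has entropy at least $L-1$.

Substituting \eqref{eq:step3} into \eqref{eq:step2} and using
$|J|+|J^c|=n_0$, we find that for every value of $U_+$ the conditional
entropy of $(Z,B_-)$ is at least $(n_0+n_-)(L'-1)$. Now
\eqref{eq:step1} gives
\[
H(Z,B_-,B_+)\ge n'L'-2(n_0+n_-)\ge n'(L-3-\log t_m),
\]
as required.
\end{IEEEproof}

\medskip
\noindent\textbf{Proof of \eqref{eq:converse}.}
Let $W'$ be an incomplete product of $k$ factors in which view $j$
never occurs. Take a sequence of codes for $W'$ with rates
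$(R_1,R_2)$, lengths $n\to\infty$ and vanishing error probability. We
may assume that the encoders are deterministic, since their randomness
can be fixed without increasing the average error. A code of length
$n$ occupies $nk$ letters of the form \eqref{eq:output}.

Let $M$ be the message pair, $\mathbf E$ the sequence of $nk$
selectors, $\mathbf O$ the sequence of observed views, and $n'$ the
number of unerased letters. Then $\Ex n'=nk\theta$, and for some
$\epsilon_n\to0$,
\begin{align}
n(R_1+R_2-\epsilon_n)
&\le I(M;\mathbf O|\mathbf E)\label{eq:c1}\\
&=H(\mathbf O|\mathbf E)-H(\mathbf O|\mathbf E,M)\nonumber\\
&\le L\,\Ex n'-(L-3-\log t_m)\,\Ex n'\label{eq:c2}\\
&=nk\,\frac{m^3+3m+3}{m^4}\ \le\ \frac{2nk}{m}.\label{eq:c3}
\end{align}
Step \eqref{eq:c1} is Fano's inequality, together with the facts that
$\mathbf E$ is independent of $M$ and that the bits $\Pi$ are
independent of $(M,\mathbf E,\mathbf O)$. In \eqref{eq:c2}, the first
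term holds because each unerased view has $L$ bits. The second is
Lemma~\ref{lem:entropy}, applied for each value of $(\mathbf E,M)$;
this pair is independent of the interferences. Step \eqref{eq:c3} uses
\eqref{eq:param} and $m\ge3$. Letting $n\to\infty$ gives
$C(W')\le2k/m$. \hfill$\blacksquare$

%=====================================================================
\begin{thebibliography}{99}

\bibitem{GP}
S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random
parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, no.~1,
pp.~19--31, 1980.

\bibitem{Jafar}
S.~A. Jafar, ``Capacity with causal and noncausal side information: A
unified view,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~12, 2006.

\bibitem{PZ}
T.~Philosof and R.~Zamir, ``The rate loss of single-letter
characterization: The `dirty' multiple access channel,''
arXiv:0803.1120, 2008.

\bibitem{KM}
J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum of
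binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~2,
pp.~219--221, 1979.

\bibitem{PP}
A.~Padakandla and S.~S. Pradhan, ``Achievable rate region based on
coset codes for multiple access channel with states,''
arXiv:1301.5655, 2013.

\bibitem{HSP}
M.~Heidari, F.~Shirani, and S.~S. Pradhan, ``A new achievable rate
region for multiple-access channel with states,'' arXiv:1702.02330,
2017.

\bibitem{NXY}
C.~Nair, L.~Xia, and M.~Yazdanpanah, ``Sub-optimality of
Han--Kobayashi achievable region for interference channels,'' in
\emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\bibitem{HLL}
M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner bound
for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.

\bibitem{Korner}
J.~K\"orner, ``The concept of single-letterization in information
theory,'' in \emph{Open Problems in Communication and Computation},
T.~M. Cover and B.~Gopinath, Eds. Springer, 1987.

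\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding
Theorems for Discrete Memoryless Systems}. Academic Press, 1981.

\bibitem{Agarwal}
M.~Agarwal, ``Non-existence of certain kind of finite-letter mutual
information characterization for a class of time-invariant Markoff
channels,'' arXiv:1804.05977, 2018.

\bibitem{Wyd}
R.~Wydaeghe, ``The uncomputability of Gaussian network capacity,''
arXiv:2612.51166.

\bibitem{Li}
C.~T. Li, ``First-order theory of probabilistic independence and
single-letter characterizations of capacity regions,''
arXiv:2108.07324, 2021.

\bibitem{SS}
F.~Salek and G.~Smith, ``A single-letter characterization of the
broadcast channel capacity region,'' arXiv:2612.20853, 2026.

\bibitem{AK}
R.~Ahlswede and J.~K\"orner, ``Source coding with side information and
a converse for degraded broadcast channels,'' \emph{IEEE Trans. Inf.
Theory}, vol.~21, no.~6, pp.~629--637, 1975.

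\bibitem{CJ}
V.~R. Cadambe and S.~A. Jafar, ``Parallel Gaussian interference
channels are not always separable,'' \emph{IEEE Trans. Inf. Theory},
vol.~55, no.~9, 2009.

\bibitem{NGJV}
B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic
interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58,
no.~10, 2012.

\bibitem{SY}
G.~Smith and J.~Yard, ``Quantum communication with zero-capacity
channels,'' \emph{Science}, vol.~321, pp.~1812--1815, 2008.

\bibitem{Cubitt}
T.~Cubitt, D.~Elkouss, W.~Matthews, M.~Ozols, D.~P\'erez-Garc\'ia, and
S.~Strelchuk, ``Unbounded number of channel uses may be required to
detect quantum capacity,'' \emph{Nature Commun.}, vol.~6, art.~6739,
2015.

\bibitem{ZY}
Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function
via information inequalities,'' \emph{IEEE Trans. Inf. Theory},
vol.~44, no.~4, pp.~1440--1452, 1998.

\bibitem{Ahlswede}
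R.~Ahlswede, ``An elementary proof of the strong converse theorem for
the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.},
vol.~7, no.~3, pp.~216--230, 1982.

\bibitem{McD}
C.~McDiarmid, ``On the method of bounded differences,'' in
\emph{Surveys in Combinatorics}. Cambridge University Press, 1989,
pp.~148--188.

\end{thebibliography}
\end{document}
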